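\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,linktoc=all]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notations}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\Rad}{\mathrm{Rad}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
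\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[The image of the Brylinski-Radon transform]{The image of the Brylinski-Radon transform: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brylinski and Patel--Shuddhodan which describes the image of the Radon transform, from a projective space to a Grassmannian, by a condition on singular supports. The proof is valid in every characteristic and with finite coefficients. It passes to the case of hyperplanes in a single step, using a descent property of simple perverse sheaves on two-step flag varieties. We also show that the dimension bound in the condition is necessary in positive characteristic, which answers a question of Patel and Shuddhodan.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Brylinski \cite{Br} determined which perverse sheaves on a complex Grassmannian are, up to constant sheaves, Radon transforms of perverse sheaves on projective space. Patel and Shuddhodan \cite{PS} extended his theorem to arbitrary characteristic and to finite coefficients, using the singular support constructed by Beilinson \cite{B}. The purpose of this article is to give a simpler proof of their theorem.

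\subsection{Summary of results}

\subsubsection{The setting}
Fix an algebraically closed field $k$ of characteristic $p\geq 0$, a prime $\ell\neq p$, and $\Lambda=\bbZ/\ell^r\bbZ$. For a smooth connected variety $X$, write $\rD^b_c(X)$ for the bounded derived category of constructible $\Lambda$-sheaves\footnote{Finite Tor-dimension is also required in \cite{PS}. Truncation does not preserve that condition when $r>1$, so we follow \cite{B} and do not impose it.} and $\cP(X)$ for the perverse sheaves. A complex is \emph{lisse} if its cohomology sheaves are locally constant. The quotient $\rD^b_c(X)_T$ of $\rD^b_c(X)$ by the lisse complexes inherits the perverse $t$-structure. Its heart $\cA(X)$ is the quotient of $\cP(X)$ by the lisse perverse sheaves, and its cohomology functors are written $\pH^i_T$. For $f$ smooth of relative dimension $e$ we put $f^\dagger=f^*[e]$.

\subsubsection{Main result}
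Let $\bbP=\bbP^n$, let $1\leq d\leq n-1$, and let $Y$ be the Grassmannian of $d$-planes in $\bbP$. The incidence variety $Q$ has projections $p_1\colon Q\to\bbP$ and $p_2\colon Q\to Y$, which define
\[
\cR=p_{2*}p_1^\dagger,\qquad \check\cR=p_{1*}p_2^\dagger .
\]
Let $\cP(Y)_{\Rad}$ consist of the perverse sheaves $L$ such that $SS(L)\subset p_{2\circ}p_1^\circ C$ for some closed conical subset $C\subset\rT^*\bbP$ of dimension at most $n$ (the notation is recalled in Section \ref{sec:ss}). Let $\cA(Y)_{\Rad}$ be the full subcategory of $\cA(Y)$ formed by their images.

\begin{thm}[{\cite[Theorem 1.1]{PS}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The functor $\cR\colon\rD^b_c(\bbP)_T\to\rD^b_c(Y)_T$ is $t$-exact.
\item The composite $\pH_T^{d(n-d-1)}\circ\check\cR(d(n-d))\circ\pH^0_T\circ\cR$ is isomorphic to the identity of $\cA(\bbP)$.
\item The functor $\pH^0_T\circ\cR$ is an equivalence from $\cA(\bbP)$ to $\cA(Y)_{\Rad}$.
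\end{enumerate}
\end{thm}

The bound on $\dim C$ is left implicit in the introduction of \cite{PS}. It is imposed in \cite[Section 3.2]{PS}, and \cite[Question 5.4]{PS} asks whether it matters. In Section \ref{sec:bound} we show that it is automatic if $p=0$ or $d=n-1$, and that in all other cases (3) is false without it.

\subsection{Comparison with previous work}
\begin{enumerate}
\item Over $\mathbb C$ and with complex coefficients, the theorem is \cite[Th\'eor\`eme 5.5]{Br}. The closest earlier work is \cite{PS}. None of its results is used below.

\item In \cite{PS}, part (3) is proved by induction on $n-d$, with the base scheme changing at each step. This requires the microlocal geometry of the relative incidence correspondence, a regularity condition on cones, and a theorem of Laumon to start the induction. We need none of these. We use instead one Euler characteristic on $\bbP^1\times\bbP^1$ and a positivity property of $\bbP^1$-bundles.

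\item Our proofs of (1) and (2) are shorter forms of those in \cite{PS}; see also \cite[Chapter IV]{KW} for hyperplanes. Step 1 in the proof of Proposition \ref{prop:key} is the descent argument of \cite[Proposition 3.1]{PS}, combined with purity.

\item Inverting the $d$-plane transform inside each $(d+1)$-plane is a classical device of integral geometry. Viewing singular supports on flag varieties through the moment map goes back to Borho and Brylinski \cite{BB}. Lemma \ref{lem:positive} is the familiar dichotomy behind the $\tau$-invariant in representation theory; compare \cite{LV}.
\end{enumerate}

\subsection{Idea of the proof}

\subsubsection{Parts (1) and (2)}
The first follows from Artin vanishing, and the second is read off from the cohomology sheaves of the kernel of $\check\cR\circ\cR$. Both arguments work over any smooth base. By symmetry, they show that the hyperplane transform of a projective bundle is invertible modulo sheaves from the base.

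\subsubsection{Part (3)}
Let $L\in\cP(Y)_{\Rad}$ be simple and not lisse. Inside a $(d+1)$-plane, the $d$-planes are hyperplanes. Inverting the hyperplane transform in all $(d+1)$-planes at once turns $L$ into a simple perverse sheaf $M$ on the variety of pairs (a point, a $(d+1)$-plane through it). We have to show that $M$ depends only on the point.

The formal estimate for $SS(M)$ is not enough for this. Besides covectors coming from $\bbP$, it allows covectors coming from the Grassmannian of $(d+1)$-planes. Proposition \ref{prop:key} shows that a simple sheaf satisfying this estimate is pulled back from one of these two spaces. It is an analogue of the fact that a solution of $\partial_x\partial_yF=0$ is a sum $F_1(x)+F_2(y)$. By construction $M$ is not pulled back from the second space, so it comes from $\bbP$.

\section{Background and first observations}

\subsection{Properties of singular support}\label{sec:ss}
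Let $h\colon X'\to X$ be a morphism of smooth varieties. If $C\subset\rT^*X$ is a closed cone, $h^\circ C$ is the set of pullbacks to $X'$ of covectors in $C$. If $h$ is proper and $C'\subset\rT^*X'$ is a closed cone, $h_\circ C'$ is the set of covectors on $X$ which have a pullback in $C'$. The \emph{base} of a cone is its image in the variety. The \emph{constituents} of a complex are the Jordan--H\"older factors of its perverse cohomology sheaves.

We use the following facts about the closed cone $SS(F)\subset\rT^*X$ attached to $F\in\rD^b_c(X)$ \cite[Theorems 1.3, 1.4 and Lemmas 2.1--2.3, 2.5]{B}.
\begin{enumerate}[(S1)]
\item Every irreducible component of $SS(F)$ has dimension $\dim X$. The base of $SS(F)$ is the support of $F$. The complex $F$ is lisse on an open set if and only if $SS(F)$ has no non-zero covector there.
\item If $dh$ kills no non-zero covector of $SS(F)$, then $SS(h^*F)\subset h^\circ SS(F)$. Equality holds for smooth $h$.
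\item If $h$ is proper and $F'\in\rD^b_c(X')$, then $SS(h_*F')\subset h_\circ SS(F')$. Equality holds for closed immersions.
\item $SS(F)$ is the union of the singular supports of the constituents of $F$.
\item A morphism $g$ from $X$ to a smooth curve is universally locally acyclic relative to $F$ wherever $dg$ sends no non-zero covector into $SS(F)$.
\end{enumerate}

\subsection{Positivity for $\bbP^1$-bundles}
Let $f$ be smooth, proper and surjective, with connected fibres of dimension $e$. Then $f_*$ has perverse amplitude $[-e,e]$. The functor $f^\dagger$ is exact and fully faithful on perverse sheaves, and its essential image is closed under subquotients \cite[4.2.4--4.2.6]{BBDG}. In particular it preserves simplicity. We say that a perverse sheaf in this image \emph{descends} along $f$.

The Grothendieck group of $\rD^b_c(X)$ is free on the simple perverse sheaves. We write $\alpha\geq\beta$ if $\alpha-\beta$ is the class of a perverse sheaf.

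\begin{lem}\label{lem:positive}
Let $\pi\colon X\to X'$ be a $\bbP^1$-bundle, and let $\varepsilon=2-\pi^*\pi_*$ act on the Grothendieck group. Let $M\in\cP(X)$ be simple. Then $\varepsilon[M]=0$ if $M$ descends along $\pi$, and $\varepsilon[M]\geq2[M]$ otherwise. In particular, $\varepsilon$ preserves the order $\geq$.
\end{lem}

\begin{proof}
The first case is the projection formula, Tate twists being trivial over $k$. Suppose that $M$ does not descend. If $M'=\pH^{-1}\pi_*M$ were non-zero, adjunction would give a non-zero map $\pi^\dagger M'\to M$. This map would be onto, and $M$ would descend. So $\pH^{-1}\pi_*M=0$, and dually $\pH^1\pi_*M=0$. Thus $\pi_*M$ is perverse, and $-[\pi^*\pi_*M]=[\pi^\dagger\pi_*M]\geq0$.
\end{proof}

\subsection{Covectors on flag varieties}
Let $\bbP$ be the space of lines in a vector space $V$. The symbol $W_m$ denotes a subspace of $V$ of dimension $m+1$. For $I\subset\{0,\dots,n-1\}$, let $X_I$ be the variety of flags $(W_m)_{m\in I}$, and put $Y_m=X_{\{m\}}$. Thus $\bbP=Y_0$, $Y=Y_d$ and $Q=X_{0,d}$.

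The action of $\mathrm{GL}(V)$ and the trace form identify covectors at a point of $X_I$ with the endomorphisms $u$ of $V$ which map each non-zero term of the chain $0\subset\dots\subset W_m\subset\dots\subset V$ into the preceding term. Pulling back along a forgetful map $X_J\to X_I$ does not change $u$. We have:
\begin{enumerate}
\item[(R)] A covector $u$ of rank one on $X_I$ comes from $Y_m$ for some $m\in I$. That is, $\im u\subset W_m\subset\ker u$.
\end{enumerate}
Indeed, if $W$ is the largest term killed by $u$ and $W'$ is the next one, then $\im u=u(W')\subset W$.

\begin{defn}
For $F\in\rD^b_c(X_I)$, let $\mu(F)\subset\End V$ be the image of $SS(F)$. It is closed because $X_I$ is proper. We call $F$ \emph{thin} if $\dim\mu(F)\leq n$ and every element of $\mu(F)$ has rank at most one.
\end{defn}

By (S1), every complex on $\bbP$ is thin. By (S2)--(S4), the set $\mu(F)$ does not grow under inverse or direct image along a forgetful map, or on passing to a constituent. These operations therefore preserve thinness.

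\begin{lem}\label{lem:thin}
\leavevmode
\begin{enumerate}[(a)]
\item If $F$ is thin and $0\leq m\leq n-1$, then the closed cone
\[
C_m=\{(W_m,u)\in\rT^*Y_m: u\in\mu(F)\}
\]
has dimension at most $\dim Y_m$.
\item $\cP(Y)_{\Rad}$ is the category of thin perverse sheaves on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u$ of rank one, the $W_m$ between $\im u$ and $\ker u$ form a variety of dimension $m(n-1-m)$. Since $n+m(n-1-m)=\dim Y_m$, we get (a). The cone $p_{2\circ}p_1^\circ C$ consists of the $(W_d,u)\in\rT^*Y$ such that $(W_0,u)\in C$ for some $W_0\subset W_d$. So the objects of $\cP(Y)_{\Rad}$ are thin. Conversely, a thin $F$ on $Y$ satisfies $SS(F)\subset C_d=p_{2\circ}p_1^\circ C_0$.
\end{proof}

From now on $X$ is the variety of complete flags and $f_m\colon X\to Y_m$ is the projection. Let $\pi_m$ be the $\bbP^1$-bundle with source $X$ which forgets $W_m$, and let $\varepsilon_m=2-\pi_m^*\pi_{m*}$. An \emph{$m$-line} is a fibre of $\pi_m$. An \emph{$m$-cylinder} is the inverse image under $f_m$ of a closed subset of $Y_m$. It is a union of $m'$-lines for each $m'\neq m$. Since any two flags are joined by a chain of lines, we have:
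\begin{enumerate}
\item[($*$)] An $m$-cylinder which is a union of $m$-lines is empty or equal to $X$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}: preliminary results}

\subsection{An Euler characteristic}
Euler characteristics are computed using lengths of $\Lambda$-modules.

\begin{lem}\label{lem:torus}
Let $F$ be a complex on $\bbP^1\times\bbP^1$, with coordinates $x,y$. Suppose that $SS(F)$ lies in the union of the zero section and the conormal bundles of finitely many lines $x=c$ or $y=c$, with $c\neq0,\infty$. Then $\chi_c(\Gm^2,F)=0$.
\end{lem}

\begin{proof}
Blow up $(0,\infty)$ and $(\infty,0)$, so that $xy$ becomes a proper morphism $g$ to $\bbP^1$. Let $\tilde F$ be the pullback of $F$. It is lisse away from the given lines, and $g$ maps each of these lines isomorphically onto $\bbP^1$. Moreover $g$ is smooth except at the nodes $(0,0)$ and $(\infty,\infty)$ of the fibres over $0$ and $\infty$. By (S5), $g$ is locally acyclic relative to $\tilde F$ away from these two points. In particular $g_*\tilde F$ is lisse on $\Gm$.

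Near the nodes $\tilde F$ is lisse, and inertia acts trivially on the vanishing cycles of $\bbZ/\ell$ at a node $xy=t$ \cite[Expos\'e XV]{SGA7}. Tameness is stable under extensions, so the cohomology sheaves of $g_*\tilde F$ are tame at $0$ and $\infty$. A tame local system on $\Gm$ has $\chi_c=0$ by the Grothendieck--Ogg--Shafarevich formula \cite{Ray}. Hence $\chi_c(g^{-1}(\Gm),\tilde F)=0$. Finally, $g^{-1}(\Gm)$ is the disjoint union of $\Gm^2$ and two copies of $\Gm$ in the exceptional curves, on which $\tilde F$ is constant.
\end{proof}

\subsection{The key proposition}

\begin{prop}\label{prop:key}
Let $i,j\in\{0,\dots,n-1\}$ with $|i-j|\geq2$. Every thin simple perverse sheaf on $X_{i,j}$ descends to $Y_i$ or to $Y_j$.
\end{prop}

\begin{proof}
Let $M\in\cP(X)$ be the pullback of the sheaf. It is thin and simple. By full faithfulness, it suffices to show that $M$ descends along $f_i$ or $f_j$. Let $C_m$ be the cones attached to $M$ in Lemma \ref{lem:thin}. By (R), applied on $X_{i,j}$,
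\begin{equation}\label{eq:ss}
SS(M)\subset f_i^\circ C_i\cup f_j^\circ C_j .
\end{equation}
The right side has dimension at most $\dim X$. By (S1), each irreducible component of $SS(M)$ is therefore a component of $f_i^\circ C_i$ or $f_j^\circ C_j$. Its base is thus an $i$-cylinder or a $j$-cylinder.

The support $A$ of $M$ is irreducible, so it is one of these bases. Exchanging $i$ and $j$ if necessary, we may assume that $A$ is an $i$-cylinder. Let $B\subsetneq A$ be the union of the singular locus of $A$ and the bases different from $A$. Each irreducible component of $B$ is an $i$-cylinder or a $j$-cylinder. By (S3), every component of $SS(M|_{A\setminus B})$ has base $A\setminus B$. Such a component is the zero section, because any complex is generically lisse. So $M|_{A\setminus B}$ is lisse.

\medskip
\noindent\emph{Step 1. If no component of $B$ is a $j$-cylinder of codimension one in $A$, then $M$ descends along $f_i$.}

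Remove from $A$ its singular locus and the components of $B$ which are $i$-cylinders. What is left is $f_i^{-1}(Z)$, with $Z\subset Y_i$ smooth and locally closed. On it, $M$ is a shifted irreducible local system outside a closed subset of codimension at least two. By purity of the branch locus \cite[X, 3.3]{SGA1}, this local system extends to $f_i^{-1}(Z)$. The fibres of $f_i$ are products of flag varieties, hence simply connected. So the extension comes from a local system $\mathscr L$ on $Z$ \cite[X, 1.4]{SGA1}. The simple perverse sheaves $M$ and $f_i^\dagger\mathrm{IC}(Z,\mathscr L)$ agree on a dense open subset of $A$, and are therefore isomorphic.

\medskip
\noindent\emph{Step 2. If $B$ has such a component $B'$, then $A=X$.}

The union of the $j$-lines meeting $B'$ is an irreducible closed subset of $A$. By ($*$) it is larger than $B'$, so it equals $A$. Whether a flag lies in this union depends only on its terms $W_{j-1}$ and $W_{j+1}$. As $i\neq j\pm1$, it follows that $A$ is a union of $i$-lines. Hence $A=X$ by ($*$).

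\medskip
\noindent\emph{Step 3. The case $A=X$.}

Now $B$ is exactly the locus where $M$ is not lisse, and Step 1 also applies with $i$ and $j$ exchanged. It remains to exclude the possibility that $B$ has both an $i$-cylinder and a $j$-cylinder among its components. Suppose that it does.

If $B$ were a union of $i$-lines, so would be each of its components, contrary to ($*$). The same holds for $j$. Thus $M$ descends along neither $\pi_i$ nor $\pi_j$, and Lemma \ref{lem:positive} gives $\varepsilon_i\varepsilon_j[M]\geq4[M]$. Write $\chi_\eta$ for the Euler characteristic of the generic stalk. Then $(-1)^{\dim X}\chi_\eta$ is non-negative on perverse sheaves and positive on $M$. Therefore
\begin{equation}\label{eq:nonzero}
\chi_\eta(\varepsilon_i\varepsilon_j[M])\neq0 .
\end{equation}

We now compute this number. Let $D_m\subset Y_m$ be the closed set of points over which $C_m$ has a non-zero covector. By Lemma \ref{lem:thin}, $D_m\neq Y_m$. Let $U\subset X$ be the dense open set of flags with $W_m\notin D_m$ for all $m$. By (R), every complex $F$ on $X$ with $\mu(F)\subset\mu(M)$ is lisse on $U$. This applies to $M$ and to its iterated images under the functors $\pi_m^*\pi_{m*}$.

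Take a flag in $U$, and let $\Sigma\simeq\bbP^1\times\bbP^1$ be the surface obtained by varying its terms $W_i$ and $W_j$. Choose coordinates $x$ for $W_i$ and $y$ for $W_j$ so that the four corners $\{0,\infty\}^2$ lie in $U$. The complement of $\Gm^2$ in $\Sigma$ consists of two $i$-lines and two $j$-lines, which meet at the corners. Inclusion-exclusion and proper base change give
\begin{align*}
\chi_c(\Gm^2,M)
&=\chi_\eta(\pi_i^*\pi_{i*}\pi_j^*\pi_{j*}M)-2\chi_\eta(\pi_i^*\pi_{i*}M)\\
&\qquad-2\chi_\eta(\pi_j^*\pi_{j*}M)+4\chi_\eta(M)\\
&=\chi_\eta(\varepsilon_i\varepsilon_j[M]).
\end{align*}

Let $u$ be a non-zero covector of $SS(M)$ at a point of $\Sigma$. If $u$ vanished on the tangent space of $\Sigma$, it would come from the variety of flags with $W_i$ and $W_j$ omitted. By (R), we would have $W_m\in D_m$ for some $m\neq i,j$. This is impossible, since $W_m$ is constant on $\Sigma$ and $\Sigma$ meets $U$. So (S2) applies to $\Sigma\hookrightarrow X$.

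By \eqref{eq:ss}, $u$ comes from $C_i$ or $C_j$. In the first case its restriction to $\Sigma$ is conormal to a line $x=c$ on which $W_i\in D_i$. There are finitely many such lines, and $c\neq0,\infty$, because the corners lie in $U$. The second case is symmetric. Lemma \ref{lem:torus} now gives $\chi_c(\Gm^2,M)=0$, which contradicts \eqref{eq:nonzero}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, (1)}

We prove (1) and (2) over a base, since this does not change the arguments.

\begin{nota}\label{nota}
Let $S$ be a smooth connected variety with a vector bundle of rank $n+1$.
\begin{enumerate}
\item We write $\bbP_S$, $Y_S$, $Q_S$, $\cR_S$ and $\check\cR_S$ for the relative versions of $\bbP$, $Y$, $Q$, $\cR$ and $\check\cR$. The projections $p_1$ and $p_2$ have relative dimensions $e=d(n-d)$ and $d$.
\item A complex on $\bbP_S$ or $Y_S$ is \emph{negligible} if all its constituents descend to $S$. Such complexes form the triangulated subcategory generated by pullbacks from $S$. It is stable under duality and perverse truncation.
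\item We define $\rD^b_c(-)_T$, $\cA(-)$ and $\pH^i_T$ as before, with negligible in place of lisse. For $S=\Spec k$ the two notions agree, since Grassmannians are simply connected.
\end{enumerate}
\end{nota}

The higher direct images of $\Lambda$ along a Grassmannian bundle are constant and free. By the projection formula, $\cR_S$ and $\check\cR_S$ preserve negligible complexes, so they pass to the quotients.

\begin{proof}[Proof of Theorem \ref{thm:main}, (1), over $S$]
Let $K\in\cP(\bbP_S)$. Let $E$ be the complement of $Q_S$ in $\bbP_S\times_SY_S$, let $h\colon E\to Y_S$ be the projection, and let $K_E\in\cP(E)$ be the shifted pullback of $K$. Proper base change gives a triangle
\[
h_!K_E\longrightarrow N\longrightarrow\cR_SK[n-d]\xrightarrow{+1}
\]
with $N$ pulled back from $S$. So $\cR_SK\simeq h_!K_E[-(n-d-1)]$ in $\rD^b_c(Y_S)_T$.

Locally on $Y_S$, the variety $E$ is covered by $n-d$ complements of hyperplanes. These open sets and their intersections are affine over $Y_S$. For an affine morphism, direct image with compact support is left $t$-exact \cite[4.1.2]{BBDG}. The \v Cech resolution of the cover thus gives $h_!K_E\in{}^p\rD^{\geq-(n-d-1)}$. Hence $\pH^i_T\cR_SK=0$ for $i<0$. The same follows for $i>0$, because $\cR_S$ commutes with duality up to a Tate twist.
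\end{proof}

\section{Proof of Theorem \ref{thm:main}, (2) and (3)}

\subsection{Proof of Theorem \ref{thm:main}, (2) and a corollary}
We keep Notations \ref{nota}. By (1), $\cR_S$ restricts to an exact functor $\cA(\bbP_S)\to\cA(Y_S)$. On derived categories, and hence on their quotients, $\cR_S$ has the left adjoint
\[
\cG=p_{1*}p_2^*[e](e)=\check\cR_S[d(n-d-1)](d(n-d)).
\]
Part (2) is the first assertion of the following proposition.

\begin{prop}\label{prop:inverse}
For $K\in\cA(\bbP_S)$ there is a natural isomorphism $\pH^0_T\cG\cR_SK\simeq K$. Moreover $\pH^{-1}_T\cG\cR_SK=0$.
\end{prop}

\begin{proof}
Let $s_1,s_2$ be the projections of $\bbP_S\times_S\bbP_S$, let $\Delta$ be its diagonal embedding, and let $\rho\colon Q_S\times_{Y_S}Q_S\to\bbP_S\times_S\bbP_S$ be the natural map. Base change and the projection formula give
\[
\cG\cR_SK=s_{2*}(s_1^*K\otimes\rho_*\Lambda)[2e](e).
\]
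The fibre of $\rho$ over a pair of points is the variety of $d$-planes through both. It is a Schubert variety, of dimension $e$ if the points coincide and of smaller dimension otherwise.

Let $H^m$ be the $m$-th cohomology group of the Grassmannian of $d$-planes in $\bbP^n$. By the cell decomposition, $H^m$ vanishes for odd $m$, and it maps onto the $m$-th cohomology of each fibre of $\rho$, which is free. Since $\mathrm{GL}_{n+1}$ is connected, the kernel is a fixed submodule $I^m$ on the diagonal and a fixed submodule $J^m\supset I^m$ off it. This gives exact sequences
\[
0\longrightarrow\Delta_*(J^m/I^m)\longrightarrow R^m\rho_*\Lambda\longrightarrow H^m/J^m\longrightarrow0,
\]
where $J^m/I^m$ and $H^m/J^m$ are free modules, viewed as constant sheaves.

A constant kernel produces a complex pulled back from $S$. So in the quotient category
\[
s_{2*}(s_1^*K\otimes R^m\rho_*\Lambda)\simeq K\otimes(J^m/I^m),
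\]
and this object lies in the heart. Filtering $\rho_*\Lambda$ by its truncations, we obtain natural isomorphisms
\[
\pH_T^{m-2e}\cG\cR_SK\simeq K\otimes(J^m/I^m)(e).
\]
The module $J^m/I^m$ is $\Lambda(-e)$ for $m=2e$ and is zero for $m=2e-1$.
\end{proof}

\begin{cor}\label{cor:formal}
\leavevmode
\begin{enumerate}[(a)]
\item The functor $\cR_S\colon\cA(\bbP_S)\to\cA(Y_S)$ is fully faithful, and its essential image is closed under extensions.
\item If $d=n-1$, it is an equivalence with quasi-inverse $\check\cR_S(d)$.
\end{enumerate}
\end{cor}

\begin{proof}
By adjunction, $\cG$ is right $t$-exact and $\cG^0=\pH^0_T\cG$ is left adjoint to $\cR_S$ on the hearts. The existence of a natural isomorphism $\cG^0\cR_S\simeq\mathrm{id}$ forces the counit to be one \cite[Lemma A1.1.1]{J}. So $\cR_S$ is fully faithful, and its essential image consists of the $L$ for which the unit $L\to\cR_S\cG^0L$ is invertible.

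Let $0\to L'\to L\to L''\to0$ be exact, with $L'$ and $L''$ in the image. Since $\pH^{-1}_T\cG L''=0$, the sequence stays exact under $\cR_S\cG^0$. The five lemma gives (a).

If $d=n-1$, then $\check\cR_S$ is the Radon transform of the dual vector bundle. Parts (1) and (2), applied to both bundles, give (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, (3)}

\begin{proof}
Complexes on $\bbP$ are thin, hence so are their Radon transforms. By Lemma \ref{lem:thin}, $\cR$ maps $\cA(\bbP)$ into $\cA(Y)_{\Rad}$. By Corollary \ref{cor:formal}, we may assume $d\leq n-2$, and it suffices to show that a thin simple $L\in\cP(Y)$ which is not lisse lies in the essential image.

Let $S=Y_{d+1}$, with its tautological bundle of rank $d+2$. The hyperplane transform of this bundle is given by the top row of the diagram
\[
\xymatrix{
\bbP_S=X_{0,d+1}\ar[d]_a & Q_S=X_{0,d,d+1}\ar[l]\ar[r]\ar[d] & Y_S=X_{d,d+1}\ar[d]^b\\
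\bbP & Q\ar[l]\ar[r] & Y.}
\]
The right square is cartesian, so $\cR_Sa^\dagger\simeq b^\dagger\cR$.

Note that a simple $P\in\cP(Y)$ is lisse if and only if $b^\dagger P$ is negligible. Indeed, if $P$ is lisse, it is constant. Conversely, suppose that $b^\dagger P$ descends to $S$. Then the locus where $f_d^\dagger P$ is not lisse is a $d$-cylinder and a union of $d$-lines. It is not all of $X$, so it is empty by ($*$).

In particular, $b^\dagger L$ is a simple object of $\cA(Y_S)$. By Corollary \ref{cor:formal} (b), the thin complex $\check\cR_S(b^\dagger L)(d)$ has exactly one constituent $M$ which does not descend to $S$, and $\cR_SM\simeq b^\dagger L$ in $\cA(Y_S)$. Proposition \ref{prop:key}, with $(i,j)=(0,d+1)$, gives $M\simeq a^\dagger K$ for some $K\in\cP(\bbP)$. Hence $b^\dagger\cR K\simeq b^\dagger L$ in $\cA(Y_S)$. By the previous paragraph, $L$ is the only constituent of $\cR K$ which is not lisse, and it occurs once. Thus $\cR K\simeq L$ in $\cA(Y)$.
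\end{proof}

\subsection{The dimension bound}\label{sec:bound}
This section is not needed for Theorem \ref{thm:main}. The cone $p_{2\circ}p_1^\circ\rT^*\bbP$ consists of all covectors of rank at most one. Suppose that it contains $SS(L)$, where $L\in\cP(Y)$.

If $d=n-1$, then $L$ is thin by (S1). If $p=0$, then $SS(L)$ is a Lagrangian cone \cite[Remark in 1.3]{B}, so the canonical $1$-form vanishes on it. On covectors of rank one, the map $(W_d,u)\mapsto(\im u,u)\in\rT^*\bbP$ respects the canonical $1$-forms, since both are induced from $\rT^*Q$. By generic smoothness the image of $SS(L)$ is isotropic, so it has dimension at most $n$. Again $L$ is thin.

In all remaining cases $L$ need not be thin. This answers \cite[Question 5.4]{PS} affirmatively.

\begin{example}
Let $p>0$ and $1\leq d\leq n-2$. Passing to the dual of $V$ replaces $d$ by $n-1-d$ and $u$ by $-u^t$, so we may assume $2d<n$. Let $\phi\colon\bbP\to\bbP$ raise homogeneous coordinates to the $p$-th power. It is bijective, it has finitely many fixed points, and $d\phi=0$. Put
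\[
Z=\{(x,W)\in Q:\phi(x)\subset W\},
\]
and let $g\colon Z\to Y$ be the projection.

The subscheme $Z\subset Q$ is locally cut out by $n-d$ equations. Since $d\phi=0$, their differential is, up to sign, the composite of the surjections
\[
\rT_{(x,W)}Q\longrightarrow\rT_WY=\Hom(W,V/W)\longrightarrow\Hom(\phi(x),V/W).
\]
So $Z$ is smooth, of dimension $\dim Y+2d-n<\dim Y$. The image of the tangent map of $g$ is the kernel of the second arrow. By (S3), for each $(W,u)\in SS(g_*\Lambda)$ there is therefore an $x$ with $x+\phi(x)\subset W$ and $\im u\subset\phi(x)$. In particular $u$ has rank at most one.

Choose $x$ on no $\mathbb F_p$-rational line. The line through $x$ and $\phi(x)$ contains no fixed point, as otherwise it would be stable under $\phi$. Nor does a general $d$-plane containing that line. This plane lies in the support $g(Z)$ of $g_*\Lambda$. Choose a constituent $L$ of $g_*\Lambda$ and a component $\Gamma$ of $SS(L)$ whose base contains it. Since $g(Z)\neq Y$, the component $\Gamma$ is not the zero section.

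On a dense open subset of $\Gamma$, then, $u\neq0$ and $W$ contains no fixed point. There $u$ determines $x$, and $W$ lies between the two-dimensional space $x+\phi(x)$ and $\ker u$. Hence
\[
\dim\mu(L)\geq\dim Y-(d-1)(n-d-1)=2n-d-1>n .
\]
So the simple sheaf $L$ has singular support in $p_{2\circ}p_1^\circ\rT^*\bbP$ but is not thin. Any perverse sheaf isomorphic to $L$ in $\cA(Y)$ has $L$ as a constituent. Thus $L$ does not lie in $\cA(Y)_{\Rad}$, and it is not a Radon transform.
\end{example}

\end{document}
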